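\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\oS}{\overline{S}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks

\title{The Koml\'os Bound Fails \\ Beyond Additive Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_1,\dots,f_n$ be set functions such that adding one element to any set changes the vector $(f_1,\dots,f_n)$ by at most~$1$ in Euclidean norm.
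If the functions are additive, then the ground set can be split into two parts whose values differ by $O(1)$ under every~$f_i$; this is the recently proved Koml\'os conjecture.
We show that the statement is false without additivity.
There are $n$ such functions on $n$ elements whose discrepancy is $\Omega(\sqrt{\log\log n})$, and the same holds for any fixed number of colors.

To our knowledge, this is the first asymptotic separation between additive and non-additive discrepancy.
The proof converts an overlap-gap property of random linear functions into a lower bound that applies to every coloring.
\end{abstract}

\section{Introduction}

Discrepancy theory asks how evenly a ground set can be split with respect to many criteria at once.
In its classical results \citep{BeckFi81,Spencer85,Banaszczyk98}, each criterion is \emph{additive}: the value of a set is the sum of the values of its elements.
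Motivated by fair division, \citet{HMMS26} and \citet{DF25} proposed to allow arbitrary set functions instead.
We write $[m] := \{1,\dots,m\}$ and $\oS := [m]\setminus S$.

\begin{defn}
The \emph{discrepancy} of a family $\cF = \{f_1,\dots,f_n\}$ of functions from the subsets of $[m]$ to $\R$ is
\begin{align*}
\disc(\cF) := \min_{S \subseteq [m]} \max_{i\in[n]} |f_i(S) - f_i(\oS)|.
\end{align*}
\end{defn}

Both papers show that $\disc(\cF) = O(\sqrt{n\log n})$ whenever a single element changes each $f_i$ by at most~$1$, which comes close to the $O(\sqrt{n})$ bound of \citet{Spencer85} for additive functions.
They also observe that the standard tools of the area break down in this generality.
This raises a basic question: is additivity only needed by the \emph{proofs} of the classical bounds, or by the bounds themselves?
As \citet{ARW26} point out, the known lower bounds for non-additive functions are all inherited from the additive case.

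We study this question for the Koml\'os bound.
The Koml\'os conjecture states that any vectors of Euclidean norm at most~$1$ have a signed sum whose coordinates are all $O(1)$.
It implies both Spencer's theorem for $n$ sets on $n$ elements and the $O(\sqrt{t})$ bound conjectured by \citet{BeckFi81}, and it was proved by \citet{GFL26} with the constant $3\sqrt{2\pi}$.
Its hypothesis makes sense for any set functions, with marginal values in place of the given vectors.

\begin{defn}
A family $\cF = \{f_1,\dots,f_n\}$ is a \emph{Koml\'os family} if, for all $S\subseteq[m]$ and $g\in[m]$,
\begin{align*}
\sum_{i\in[n]} \big(f_i(S\cup\{g\}) - f_i(S)\big)^2 \le 1.
\end{align*}
\end{defn}

In other words, the map $(f_1,\dots,f_n)$ is $1$-Lipschitz from the Hamming cube to Euclidean space.
The theorem of Guo et al.\ says precisely that every \emph{additive} Koml\'os family has discrepancy less than $3\sqrt{2\pi}$.

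\subsection{Our Contribution}

We show that no constant bound holds for general Koml\'os families.

\begin{theorem}[Main Theorem (Informal)] \label{thm:main-informal}
There are Koml\'os families of $n$ functions on $n$ elements with discrepancy $\Omega(\sqrt{\log\log n})$.
\end{theorem}

Thus, the Koml\'os bound itself depends on additivity, and no general reduction can transfer additive discrepancy bounds to non-additive functions at the cost of a constant factor.
The result extends to every fixed number of colors (\Cref{thm:main}).
Geometrically, it gives a map $x\mapsto F(x)$ from $\{-1,1\}^n$ to $\R^n$ that satisfies $F(-x) = -F(x)$, sends adjacent vertices to points at Euclidean distance at most~$1$, and sends \emph{every} vertex to a point of $\ell_\infty$-norm $\Omega(\sqrt{\log\log n})$.

Our construction exploits the fact that the functions on which an element has a large effect can change with the set~$S$.
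It does not settle the two questions of \citet{HMMS26} on an $O(\sqrt{n})$ bound for Lipschitz families and an $O_t(1)$ bound for sparse families, whose hypotheses do not allow this kind of freedom.

\paragraph{Techniques.}
We start from random linear functions, which we call \emph{scores}, and reward each score for being close to the largest one.
The reward becomes steeper as the gap to the largest score shrinks.
This is affordable as long as few scores are nearly tied at the top, but there are \emph{crowded} sets for which many of them are.
The core of the proof shows that the crowded sets occupy a thin region of the cube: no small ball contains many of them that are far from each other.
We can therefore switch the rewards off near this region and handle it with additional functions, whose marginals are negligible.

\subsection{Related Work}

Before the work of \citet{GFL26}, the main upper bounds in the additive Koml\'os setting were $O(\sqrt{\log n})$ \citep{Banaszczyk98} and $\widetilde{O}((\log n)^{1/4})$ \citep{BJ25}.
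An elementary proof of the constant bound was later given by \citet{KL26}.
From below, \citet{Kunisky23} showed that the constant is at least $1+\sqrt{2}$.
For non-additive functions, \citet{HMMS26} and \citet{DF25} also treat a prime and a prime-power number of colors, respectively, and \citet{ARW26} give efficient algorithms for sparse coverage functions.

Our key step (\Cref{lem:no-tuple}) excludes large tuples of nearly equidistant crowded sets.
Statements of this type are known as (multi-)\emph{overlap gap properties}.
They originate in the work of \citet{GS14} and \citet{RV17}, and were established for random discrepancy instances by \citet{GKPX22,GKPX23}; see also the branching version of \citet{HS25}.
The use of Ramsey's theorem to find a nearly equidistant tuple comes from this literature as well \citep{GK23,GKPX22}.
There, an overlap gap shows that certain \emph{algorithms} miss solutions that do exist.
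Here, we use it to build an instance that has no good solution at all.
Finally, our reward function is a variant of the logarithmic cutoff that is commonly used in analysis.

\section{Preliminaries}

For $S\subseteq[m]$, let $\bone_S\in\{0,1\}^m$ be its indicator vector, and let $\bone := \bone_{[m]}$.
The Hamming distance between sets is denoted by $d(S,T)$, so that $d(S,T) = \|\bone_S - \bone_T\|_2^2$.
For a collection $\cY$ of sets, $d(S,\cY)$ is the smallest distance from $S$ to a member of $\cY$, or $\infty$ if $\cY$ is empty.
Two sets are \emph{adjacent} if their distance is~$1$.

\subsection{Inequalities for Random Signs}

Let $\Phi$ be the standard normal distribution function.
We need three standard facts.
The first is due to \citet{Hoeffding63}, the second is the Berry--Esseen theorem \citep[Section~XVI.5]{Feller71}, and the third is the form that the convex distance inequality of \citet[Theorem~4.1.1]{Talagrand95} takes on the cube.

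\begin{theorem} \label{thm:signs}
Let $a$ be uniformly distributed on $\{-1,1\}^m$, let $v\in\R^m$ be non-zero, and let $s > 0$.
\begin{enumerate}
\item[(a)] $\Pr[\ip{a}{v} \ge s] \le \exp\left(-s^2/(2\|v\|_2^2)\right)$.
\item[(b)] $\Pr[\ip{a}{v} \ge s\|v\|_2] \ge 1-\Phi(s) - C_0\|v\|_\infty/\|v\|_2$, where $C_0$ is an absolute constant.
\item[(c)] For any non-empty convex set $\cC\subseteq\R^m$, with $\dist$ denoting Euclidean distance,
\[\Pr[a\in\cC]\cdot\Pr[\dist(a,\cC)\ge s] \le \exp(-s^2/16).\]
\end{enumerate}
\end{theorem}

\subsection{Ramsey's Theorem}

We also use the usual bound on multicolor Ramsey numbers; see, e.g., \citep{GRS90}.

\begin{theorem} \label{thm:ramsey}
Let $c,q\ge 2$ be integers.
If the edges of a complete graph on at least $c^{cq}$ vertices are labeled with $c$ labels, then there are $q$ vertices such that all edges between them have the same label.
\end{theorem}

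\section{A Koml\'os Family with Unbounded Discrepancy}
\label{sec:construction}

We work with an arbitrary number $k\ge 2$ of colors, using the definition of \citet{HMMS26}.

\begin{defn}
The \emph{$k$-color discrepancy} of a family $\cF$ of functions on the subsets of $[m]$ is
\begin{align*}
\disc(\cF,k) := \min_{(S_1,\dots,S_k)}\ \max_{f\in\cF}\ \max_{\ell,\ell'\in[k]} |f(S_\ell) - f(S_{\ell'})|,
\end{align*}
where the minimum ranges over all partitions of $[m]$ into $k$ possibly empty parts.
\end{defn}

The case $k=2$ of the following theorem is \Cref{thm:main-informal}.

\begin{theorem}[Main Theorem] \label{thm:main}
There is an absolute constant $c>0$ with the following property.
For every $k\ge 2$ and every $n$ that is sufficiently large in terms of~$k$, there is a Koml\'os family $\cF$ of $n$ functions on $n$ elements such that
\[\disc(\cF,k) \ge \frac{c}{k}\sqrt{\ln\ln n}.\]
\end{theorem}

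From now on, $k$ is fixed, $m$ is sufficiently large, and $o(1)$ refers to the limit $m\to\infty$.
Let $K := Ck^2$, where $C$ is an absolute constant that is specified in \Cref{sec:crowded}.
We use $L := \lfloor(\ln m)^{1/10}\rfloor$ scales, and for each integer $j\ge 0$ we set
\begin{align*}
r_j := 2^{-j}\cdot\frac{\sqrt{m}}{8k}, \qquad \rho_j := r_j^2, \qquad N_j := Kj\rho_j.
\end{align*}
Note that $\rho_j = m^{1-o(1)}$ uniformly over $j\le L+2$.

Given vectors $a_1,\dots,a_{2m}\in\{-1,1\}^m$, define the \emph{scores}, the \emph{top score}, and the \emph{gaps} of a set $S\subseteq[m]$ by
\begin{align*}
\sigma_i(S) := \ip{a_i}{\bone_S - \tfrac1k\bone}, \qquad M(S) := \max_{i\in[2m]}\sigma_i(S), \qquad \gamma_i(S) := M(S) - \sigma_i(S).
\end{align*}
Each score sums to zero over the parts of a $k$-partition.
Moreover, the gaps are non-negative, and each of them differs by at most~$2$ between adjacent sets.

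\begin{defn}
A set $S$ is \emph{crowded} if, for some $j\in[L]$, more than $N_j$ indices $i$ satisfy $\gamma_i(S)\le r_j$.
It is \emph{$j$-crowded} if $j$ is the smallest such scale.
\end{defn}

The idea of the construction is the following calculation.
Suppose that the $i$th function gains $1/j$ as its gap drops from about $r_j$ to about $r_j/2$.
The function with the top score then has value $D := \sum_{j\in[L]} 1/j$.
At a set that is not crowded, scale $j$ involves at most $N_j$ functions, each with slope $O(1/(jr_j))$, so it contributes $O(K/j)$ to the squared norm of a marginal vector.
This norm is thus $O(\sqrt{KD})$, which is much smaller than~$D$ because the harmonic series diverges.

What remains is to deal with the crowded sets.
The next lemma, proved in \Cref{sec:crowded}, says that they lie close to a small number of well-separated collections.
Let $Q := \lfloor m^{2/3}\rfloor$.

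\begin{lemma} \label{lem:sparse}
The vectors $a_1,\dots,a_{2m}$ can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] $M(S)\ge r_0$ for every $S\subseteq[m]$.
\item[(ii)] For each $j\in[L]$, there are collections $\cY_{j,1},\dots,\cY_{j,Q}$ of subsets of $[m]$ such that distinct members of the same collection are at distance more than $5\rho_j$, and every $j$-crowded set is within distance $\rho_j$ of a member of some collection.
\end{enumerate}
\end{lemma}

With this lemma in hand, we can turn the calculation above into a proof.

\begin{proof}[Proof of \Cref{thm:main}]
Let $m := \lfloor\sqrt{n}\rfloor$, and take the vectors and collections from \Cref{lem:sparse}.
We construct at most $m^2$ functions on $[m]$.
This suffices, since we may add identically zero functions as well as elements on which no function depends.

\medskip\noindent\emph{The functions.}
For $j\in[L]$, let $I_j := [r_{j+2},r_{j+1}]$.
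Let $\varphi:[0,\infty)\to[0,D]$ be the continuous function that equals $D$ on $[0,r_{L+2}]$, decreases linearly by $1/j$ on each $I_j$, and equals $0$ on $[r_2,\infty)$.
Its slope on $I_j$ has absolute value $4/(jr_j)$.
Let $\cB$ be the collection of crowded sets.
For $i\in[2m]$, define
\begin{align*}
p_i(S) := \varphi(\gamma_i(S)), \qquad w(S) := \min\left\{1,\frac{2\,d(S,\cB)}{\rho_L}\right\}, \qquad f_i(S) := w(S)\,p_i(S).
\end{align*}
Next, let $\psi:[0,\infty]\to[0,1]$ equal $1$ on $[0,3/2]$, equal $0$ on $[5/2,\infty]$, and be linear in between.
For $j\in[L]$, $s\in[Q]$, and $g\in[m]$, define
\begin{align*}
b_{j,s,g}(S) := D\cdot\psi\left(\frac{d\big(S,\{T\in\cY_{j,s} \mid g\in T\}\big)}{\rho_j}\right).
\end{align*}
Let $\cF_0$ consist of all functions $f_i$ and $b_{j,s,g}$.
There are $2m+LQm\le m^2$ of them.

\medskip\noindent\emph{The discrepancy is at least $D$.}
Consider a partition $(S_1,\dots,S_k)$, and assume without loss of generality that $|S_1|\ge m/k$.

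First, suppose that $w(S_1) = 1$.
Choose $i$ with $\gamma_i(S_1) = 0$, so that $f_i(S_1) = D$.
Since $\sigma_i(S_1) = M(S_1) > 0$ and $\sigma_i$ sums to zero over the parts, we have $\sigma_i(S_\ell) < 0$ for some $\ell$.
Then $\gamma_i(S_\ell) > M(S_\ell)\ge r_0$, and hence $f_i(S_\ell) = 0$.

Now, suppose that $w(S_1) < 1$.
Then $S_1$ is within distance $\rho_L/2\le\rho_j/2$ of a $j$-crowded set for some $j$.
Therefore, there are $s\in[Q]$ and $T\in\cY_{j,s}$ with $d(S_1,T)\le 3\rho_j/2$.
At most one member of $\cY_{j,s}$ is within distance $5\rho_j/2$ of $S_2$.
Call it $T'$, and let $T' := S_2$ if there is none.
Since $S_1$ and $S_2$ are disjoint,
\begin{align*}
|T\setminus T'| \ge |S_1| - |S_1\setminus T| - |T'\setminus S_2| \ge \frac{m}{k} - 4\rho_j > 0.
\end{align*}
Pick $g\in T\setminus T'$.
We have $b_{j,s,g}(S_1) = D$.
On the other hand, every member of $\cY_{j,s}$ that contains $g$ is different from $T'$, so $b_{j,s,g}(S_2) = 0$.
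In both cases, some function differs by $D$ between two parts, and so $\disc(\cF_0,k)\ge D$.

\medskip\noindent\emph{The marginals are small.}
Let $S$ and $S'$ be adjacent.
We claim that if $S\notin\cB$, then
\begin{align} \label{eq:energy}
\sum_{i\in[2m]}\big(p_i(S)-p_i(S')\big)^2 \le 64KD.
\end{align}
Indeed, consider $i$ with $p_i(S)\ne p_i(S')$.
The segment between $\gamma_i(S)$ and $\gamma_i(S')$ has length at most~$2$ and meets at least one interval $I_j$.
Assign $i$ to a scale $j$ for which $\varphi$ is steepest among the intervals that are met.
Then $|p_i(S)-p_i(S')|\le 8/(jr_j)$ and $\gamma_i(S)\le r_{j+1}+2\le r_j$.
As $S$ is not crowded, at most $N_j$ indices are assigned to~$j$.
The sum in \eqref{eq:energy} is thus at most $\sum_{j\in[L]} 64N_j/(j^2\rho_j) = 64KD$, as claimed.

If both $S$ and $S'$ are crowded, then every $f_i$ vanishes on both.
Otherwise, we may assume that $S\notin\cB$ and write
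\begin{align*}
f_i(S)-f_i(S') = w(S)\big(p_i(S)-p_i(S')\big) + \big(w(S)-w(S')\big)p_i(S').
\end{align*}
The last term has absolute value at most $2D/\rho_L$.
In addition, each $b_{j,s,g}$ changes by at most $D/\rho_L$ between $S$ and $S'$.
By \eqref{eq:energy} and the triangle inequality, every marginal vector of $\cF_0$ has norm at most
\begin{align*}
8\sqrt{KD} + \frac{2D\sqrt{2m}}{\rho_L} + \frac{D\sqrt{LQm}}{\rho_L} = 8\sqrt{KD} + o(1) \le 9\sqrt{KD},
\end{align*}
where we used $\rho_L = m^{1-o(1)}$, $LQm = m^{5/3+o(1)}$, and $D\le L$.

Dividing all functions by $9\sqrt{KD}$ gives a Koml\'os family whose $k$-color discrepancy is at least $\sqrt{D/K}/9$.
Since $K = Ck^2$ and $D\ge\ln L = (1/10-o(1))\ln\ln n$, the theorem follows.
\end{proof}

\section{From Overlap Gaps to Sparsity}
\label{sec:crowded}

This section proves \Cref{lem:sparse}, with the vectors $a_i$ chosen at random.

The intuition is as follows.
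Changing about $\rho_j$ elements of a set perturbs a typical score by about $r_j$.
Among many sets at this distance from each other, a score that is typically near the top should therefore sometimes rise well above it.
One can prevent this for a limited number of scores by choosing the sets carefully.
However, there are only $\exp(O_k(j\rho_j))$ ways to make such a change, which is enough to control only $O_k(j\rho_j)$ scores.
This explains our choice of $N_j$.

To make this precise, let $q := L^4$ and consider the following configurations.

\begin{defn}
For $j\in[L]$, a tuple $(T_1,\dots,T_q)$ of subsets of $[m]$ is \emph{$j$-regular} if there is an interval $[d,d+\rho_j/q]\subseteq[\rho_j,10\rho_j]$ that contains $d(T_t,T_{t'})$ for all $t\ne t'$.
Its \emph{centered vectors} are $v_t := \bone_{T_t} - \frac1q\sum_{t'\in[q]}\bone_{T_{t'}}$ for $t\in[q]$.
\end{defn}

Whenever the scale $j$ is fixed, we write $r$, $\rho$, and $N$ for $r_j$, $\rho_j$, and $N_j$.
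The centered vectors are close to the vertices of a regular simplex, which yields the following estimates.
Their proof is a short computation that we give in \Cref{app:regular}.

\begin{lemma} \label{lem:regular}
The centered vectors of a $j$-regular tuple satisfy $\|v_t\|_\infty\le 1$ and $\|v_t\|_2\ge r/2$ for all $t\in[q]$, and their Gram matrix has operator norm at most $6\rho$.
\end{lemma}

We now fix the constants
\begin{align*}
\beta := \frac{1-\Phi(514)}{4}, \qquad C := \frac{40000}{\beta}, \qquad \kappa := \ln(256k^2) \le 2k^2,
\end{align*}
and record two counting bounds.
For $0<\eta\le 1$ and $b>0$, we have $\sum_{i\le p}\binom{n'}{i}b^i\le\eta^{-p}e^{b\eta n'}$ for every positive integer $n'$ and every $p\ge0$.
Take $\eta := \rho/m$, for which $\ln(1/\eta)\le\kappa j$.
It follows that both the number of subsets of $[2m]$ of size at most $p$ and the number of vectors in $\{-1,0,1\}^m$ with at most $p$ non-zero entries are at most
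\begin{align} \label{eq:count-subsets}
\exp(2\rho+\kappa jp).
\end{align}
The centered vectors of a $j$-regular tuple are determined by the differences $\bone_{T_t}-\bone_{T_1}$, each of which has at most $10\rho$ non-zero entries.
Hence, the number of possible tuples $(v_1,\dots,v_q)$ at scale $j$ is at most
\begin{align} \label{eq:count-tuples}
\exp(11\kappa j\rho q) = \exp\left(\frac{11\kappa}{K}\,qN\right) \le \exp\left(\frac{\beta qN}{1600}\right).
\end{align}

The next lemma collects everything that we need from the random choice.
Property~(B) says that few scores avoid rising above their average, and property~(C) says that a limited group of scores cannot rise far above their averages too often.

\begin{lemma} \label{lem:random}
There are $a_1,\dots,a_{2m}\in\{-1,1\}^m$ such that
\begin{enumerate}
\item[(A)] $M(S)\ge r_0$ for every $S\subseteq[m]$,
\end{enumerate}
and such that, for every $j\in[L]$ and every $j$-regular tuple, the numbers $\xi_{it} := \ip{a_i}{v_t}$ satisfy the following.
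\begin{enumerate}
\item[(B)] Fewer than $N/4$ indices $i$ have $\max_{t\in[q]}\xi_{it}\le 256r$.
\item[(C)] For every power of two $\lambda\ge 256$ and every $P\subseteq[2m]$ with $|P|\le 32\lambda^2N$, fewer than $qN/\lambda$ pairs $(i,t)\in P\times[q]$ have $\xi_{it}\ge\lambda r/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly.
We show that each property fails with probability $o(1)$.
Throughout, we use that $j\le q^{1/4}$, that $q\to\infty$, and that $N = m^{1-o(1)}$.

\medskip\noindent\emph{Property (A).}
For any $S$, the vector $x := \bone_S-\frac1k\bone$ has $\|x\|_\infty\le 1$ and $\|x\|_2\ge\sqrt{m}/k = 8r_0$.
By \Cref{thm:signs}(b), each score is at least $r_0$ with probability at least $1-\Phi(1/8)-o(1)\ge 0.4$.
Thus, (A) fails with probability at most $2^m\cdot 0.6^{2m} = o(1)$.

\medskip\noindent\emph{Property (B).}
Fix $j$ and the centered vectors, and let
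\begin{align*}
\cC := \{y\in\R^m \mid \ip{y}{v_t}\le 256r \text{ for all } t\in[q]\}.
\end{align*}
This set is convex and contains the origin.
For a uniformly random $a\in\{-1,1\}^m$, let $X$ be the number of $t\in[q]$ with $\ip{a}{v_t}\ge 257r$.
By \Cref{lem:regular} and \Cref{thm:signs}(b), each $t$ is counted with probability at least $1-\Phi(514)-o(1)\ge 2\beta$.
Hence $\E[X]\ge 2\beta q$, and since $X\le q$, we get $\Pr[X\ge\beta q]\ge\beta$.
When $X\ge\beta q$, every $y\in\cC$ satisfies
\begin{align*}
\beta q r^2 \le \sum_{t\in[q]}\ip{a-y}{v_t}^2 \le 6\rho\,\|a-y\|_2^2,
\end{align*}
where the second inequality is the bound on the Gram matrix.
In this case, $\dist(a,\cC)^2\ge\beta q/6$.
\Cref{thm:signs}(c) therefore gives
\begin{align*}
\Pr[a\in\cC] \le \beta^{-1}\exp(-\beta q/96) \le \exp(-\beta q/100).
\end{align*}

Let $u := \lceil N/4\rceil$, and note that $u\ge 2\rho$.
By \eqref{eq:count-subsets}, there are at most $\exp((1+\kappa j)u)\le\exp(\beta qu/200)$ sets of $u$ indices.
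So the probability that at least $u$ of the vectors $a_i$ lie in $\cC$ is at most $\exp(-\beta qu/200)\le\exp(-\beta qN/800)$.
By \eqref{eq:count-tuples} and the union bound, (B) fails at scale $j$ with probability at most $\exp(-\beta qN/1600)$.
The sum over $j\in[L]$ is $o(1)$.

\medskip\noindent\emph{Property (C).}
Fix $j$ and $\lambda$.
Since $|\xi_{it}|\le m$, we may assume that $\lambda\le 2m/r = m^{1/2+o(1)}$.
Then $qN/\lambda\ge 1$, so $u := \lceil qN/\lambda\rceil$ is at most $2qN/\lambda$.
If (C) fails, then there is a set $I$ of exactly $u$ pairs $(i,t)$, involving at most $32\lambda^2N$ different indices~$i$, such that $\sum_{(i,t)\in I}\xi_{it}\ge u\lambda r/2$.

For fixed centered vectors and fixed $I$, this sum is a linear combination of the independent entries of $a_1,\dots,a_{2m}$.
By the bound on the Gram matrix, the squares of its coefficients add up to
\begin{align*}
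\sum_{i\in[2m]}\Big\|\sum_{t:(i,t)\in I}v_t\Big\|_2^2 \le 6\rho u.
\end{align*}
By \Cref{thm:signs}(a), the sum is at least $u\lambda r/2$ with probability at most $\exp(-u\lambda^2/48)$.

We next count the choices of $I$.
The set $P'$ of indices that it involves has size at most
\begin{align*}
\min\{32\lambda^2N,\,u\} \le (32\lambda^2N)^{1/3}\,(2qN/\lambda)^{2/3} \le 6q^{2/3}N.
\end{align*}
By \eqref{eq:count-subsets}, there are at most $\exp(2\rho+6\kappa jq^{2/3}N)\le\exp(qN)$ choices of $P'$.
Given $P'$, there are at most $(eq|P'|/u)^u\le(32e\lambda^3)^u$ choices of $I$.
By \eqref{eq:count-tuples}, there are also at most $\exp(qN)$ choices of the centered vectors.
Using $qN\le u\lambda$, we conclude that (C) fails for $j$ and $\lambda$ with probability at most
\begin{align*}
\exp\left(u\left(2\lambda+\ln(32e\lambda^3)-\frac{\lambda^2}{48}\right)\right) \le \exp(-u\lambda) \le \exp(-qN),
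\end{align*}
where the first inequality holds because $\lambda\ge 256$.
The sum over the $O(L\log m)$ choices of $j$ and $\lambda$ is $o(1)$.
\end{proof}

Fix vectors as in \Cref{lem:random}; the rest of the argument is deterministic.
We first establish the overlap gap property.
This is where it matters that a $j$-crowded set is not crowded at any coarser scale.

\begin{lemma} \label{lem:no-tuple}
For each $j\in[L]$, there is no $j$-regular tuple $(T_1,\dots,T_q)$ of $j$-crowded sets such that $M(T_1),\dots,M(T_q)$ lie in an interval of length $r_j$.
\end{lemma}

\begin{proof}
We begin by showing that every $j$-crowded set $T$ satisfies
\begin{align} \label{eq:growth}
|\{i \mid \gamma_i(T)\le 2^\ell r\}| \le 4^\ell N \qquad\text{for every integer } \ell\ge 1.
\end{align}
If $\ell<j$, then $2^\ell r = r_{j-\ell}$, so the minimality of $j$ bounds the left-hand side by $N_{j-\ell}\le 4^\ell N$.
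If $\ell\ge j$, then $4^\ell N\ge K\rho_0 = Cm/64\ge 2m$, and there is nothing to prove.

Suppose now that a tuple as in the statement exists.
Call a pair $(i,t)$ \emph{tight} if $\gamma_i(T_t)\le r$.
Since each $T_t$ is $j$-crowded, there are more than $qN$ tight pairs.
We will contradict this.

Let $\theta := \max_{t\in[q]} M(T_t)$, and define the \emph{depth} of an index $i$ by $h_i := \theta-\frac1q\sum_{t\in[q]}\sigma_i(T_t)$.
Then $h_i-\xi_{it} = \theta-\sigma_i(T_t)$, and the assumption on the top scores gives
\begin{align} \label{eq:depth}
0 \le \gamma_i(T_t) \le h_i-\xi_{it} \le \gamma_i(T_t)+r \qquad\text{for all $i$ and $t$.}
\end{align}

If $h_i\le 256r$, then \eqref{eq:depth} implies that $\xi_{it}\le 256r$ for every $t$.
By property~(B), there are fewer than $N/4$ such indices, and they belong to fewer than $qN/4$ tight pairs.

Every other index lies in $P_\lambda := \{i \mid \lambda r<h_i\le 2\lambda r\}$ for some power of two $\lambda\ge 256$.
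For $i\in P_\lambda$, the $q$ numbers $h_i-\xi_{it}$ are non-negative and have average $h_i$, so at least half of them are at most $2h_i\le 4\lambda r$.
By \eqref{eq:depth}, we have $\gamma_i(T_t)\le 4\lambda r$ for these values of~$t$.
Applying \eqref{eq:growth} to each $T_t$, we obtain
\begin{align*}
\frac{q}{2}\,|P_\lambda| \le \sum_{t\in[q]}|\{i \mid \gamma_i(T_t)\le 4\lambda r\}| \le 16\lambda^2qN,
\end{align*}
that is, $|P_\lambda|\le 32\lambda^2N$.
Furthermore, if $(i,t)$ is tight and $i\in P_\lambda$, then \eqref{eq:depth} yields $\xi_{it}\ge h_i-2r\ge\lambda r/2$.
By property~(C), the indices in $P_\lambda$ belong to fewer than $qN/\lambda$ tight pairs.

Summing over $\lambda$, the total number of tight pairs is less than $qN/4+qN/128<qN$, a contradiction.
\end{proof}

Combining \Cref{lem:no-tuple} with Ramsey's theorem completes the argument.

\begin{proof}[Proof of \Cref{lem:sparse}]
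Part~(i) is property~(A).
For part~(ii), fix $j\in[L]$, and let $\cY$ be a maximal collection of $j$-crowded sets whose pairwise distances are all at least $\rho$.
By maximality, every $j$-crowded set is within distance $\rho$ of a member of $\cY$.

We claim that every Hamming ball of radius $5\rho$ contains fewer than $Q$ members of $\cY$.
Suppose that some ball contains $Q$ of them.
Top scores lie in $[0,m]$, which is covered by $m^{1/2+o(1)}$ intervals of length $r$.
Hence, at least $m^{1/6-o(1)}$ of these sets have their top scores in one such interval.
Their pairwise distances lie in $[\rho,10\rho]$.
Divide this range into $9q$ intervals of length $\rho/q$, and label each pair of sets with an interval that contains their distance.
Since $q\le(\ln m)^{2/5}$, we have $(9q)^{9q^2} = m^{o(1)}$.
Thus, \Cref{thm:ramsey} provides $q$ sets all of whose pairs have the same label.
They form a $j$-regular tuple, which contradicts \Cref{lem:no-tuple}.

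By the claim, the graph on $\cY$ that joins distinct sets at distance at most $5\rho$ has maximum degree less than $Q$.
Its vertices can therefore be partitioned greedily into $Q$ possibly empty independent sets, and we take these to be $\cY_{j,1},\dots,\cY_{j,Q}$.
\end{proof}

\section{Open Questions}
\label{sec:open}

\paragraph{The Order of Growth.}
We do not know whether the bound in \Cref{thm:main} is tight.
The double logarithm comes from the factor $j$ in $N_j$, which accounts for the number of ways to choose $\rho_j$ elements out of~$m$.
With this factor, $L$ scales yield a discrepancy of order $\sqrt{\log L}$; without it, they would yield $\sqrt{L}$.

\begin{question}
How large can the discrepancy of a Koml\'os family of $n$ functions be?
In particular, can it be $(\log n)^{\Omega(1)}$?
\end{question}

\paragraph{Locally Sparse Families.}
The marginal vectors in our construction have entries of very different sizes, and we use this in an essential way.
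The following analog of the Beck--Fiala setting is therefore not covered by our result.

\begin{question}
Suppose that adding one element to any set changes at most $t$ of the functions in $\cF$, each by at most~$1$, where the affected functions may depend on the set.
Is $\disc(\cF) = O(\sqrt{t})$?
\end{question}

\paragraph{Monotone Functions.}
Utilities in fair division are usually monotone, whereas our functions are not.
A single Lipschitz function can be made monotone by adding a multiple of $|S|$, but doing so for all functions at once increases the Euclidean norm of the marginal vectors too much.
It would be interesting to determine whether monotone Koml\'os families have bounded discrepancy.

\begin{thebibliography}{20}

\bibitem[Avila et~al.(2026)Avila, Rohwedder, and Wennmann]{ARW26}
Tatiana Rocha Avila, Lars Rohwedder, and Leo Wennmann.
\newblock Non-additive discrepancy: Coverage functions in a {Beck-Fiala} setting.
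\newblock In \emph{Proceedings of the 34th Annual European Symposium on Algorithms (ESA)}, 2026.
\newblock arXiv:2602.09948.

\bibitem[Banaszczyk(1998)]{Banaszczyk98}
Wojciech Banaszczyk.
\newblock Balancing vectors and {G}aussian measures of $n$-dimensional convex bodies.
\newblock \emph{Random Structures and Algorithms}, 12(4):351--360, 1998.

\bibitem[Bansal and Jiang(2025)]{BJ25}
Nikhil Bansal and Haotian Jiang.
\newblock Decoupling via affine spectral-independence: {Beck-Fiala} and {Koml\'os} bounds beyond {Banaszczyk}.
\newblock \emph{CoRR}, abs/2508.03961, 2025.

\bibitem[Beck and Fiala(1981)]{BeckFi81}
J{\'o}zsef Beck and Tibor Fiala.
\newblock ``{I}nteger-making'' theorems.
\newblock \emph{Discrete Applied Mathematics}, 3(1):1--8, 1981.

\bibitem[{Dupr\'e la Tour} and Fujii(2025)]{DF25}
Max {Dupr\'e la Tour} and Kaito Fujii.
\newblock Discrepancy and fair division for non-additive valuations.
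\newblock \emph{CoRR}, abs/2509.16802, 2025.

\bibitem[Feller(1971)]{Feller71}
William Feller.
\newblock \emph{An Introduction to Probability Theory and Its Applications}, volume~II.
\newblock Wiley, second edition, 1971.

\bibitem[Gamarnik and K{\i}z{\i}lda\u{g}(2023)]{GK23}
David Gamarnik and Eren~C. K{\i}z{\i}lda\u{g}.
\newblock Algorithmic obstructions in the random number partitioning problem.
\newblock \emph{The Annals of Applied Probability}, 33(6B), 2023.

\bibitem[Gamarnik and Sudan(2014)]{GS14}
David Gamarnik and Madhu Sudan.
\newblock Limits of local algorithms over sparse random graphs.
\newblock In \emph{Proceedings of the 5th Conference on Innovations in Theoretical Computer Science (ITCS)}, 2014.

\bibitem[Gamarnik et~al.(2022)Gamarnik, K{\i}z{\i}lda\u{g}, Perkins, and Xu]{GKPX22}
David Gamarnik, Eren~C. K{\i}z{\i}lda\u{g}, Will Perkins, and Changji Xu.
\newblock Algorithms and barriers in the symmetric binary perceptron model.
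\newblock \emph{CoRR}, abs/2203.15667, 2022.

\bibitem[Gamarnik et~al.(2023)Gamarnik, K{\i}z{\i}lda\u{g}, Perkins, and Xu]{GKPX23}
David Gamarnik, Eren~C. K{\i}z{\i}lda\u{g}, Will Perkins, and Changji Xu.
\newblock Geometric barriers for stable and online algorithms for discrepancy minimization.
\newblock \emph{CoRR}, abs/2302.06485, 2023.

\bibitem[Graham et~al.(1990)Graham, Rothschild, and Spencer]{GRS90}
Ronald~L. Graham, Bruce~L. Rothschild, and Joel~H. Spencer.
\newblock \emph{Ramsey Theory}.
\newblock Wiley, second edition, 1990.

\bibitem[Guo et~al.(2026)Guo, Fang, and Lu]{GFL26}
Shengtao Guo, Ethan~X. Fang, and Junwei Lu.
\newblock Vector balancing via directional total variation.
\newblock arXiv:2609.11189, 2026.

\bibitem[Hoeffding(1963)]{Hoeffding63}
Wassily Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

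\bibitem[Hollender et~al.(2026)Hollender, Manurangsi, Meka, and Suksompong]{HMMS26}
Alexandros Hollender, Pasin Manurangsi, Raghu Meka, and Warut Suksompong.
\newblock Discrepancy beyond additive functions with applications to fair division.
\newblock In \emph{Proceedings of the 17th Innovations in Theoretical Computer Science Conference (ITCS)}, 2026.

\bibitem[Huang and Sellke(2025)]{HS25}
Brice Huang and Mark Sellke.
\newblock Tight {L}ipschitz hardness for optimizing mean field spin glasses.
\newblock \emph{Communications on Pure and Applied Mathematics}, 78(1), 2025.

\bibitem[Karingula and Lovett(2026)]{KL26}
Sankeerth~Rao Karingula and Shachar Lovett.
\newblock An elementary proof of the {Koml\'os} conjecture.
\newblock arXiv:2609.20979, 2026.

\bibitem[Kunisky(2023)]{Kunisky23}
Dmitriy Kunisky.
\newblock The discrepancy of unsatisfiable matrices and a lower bound for the {Koml\'os} conjecture constant.
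\newblock \emph{SIAM Journal on Discrete Mathematics}, 37(2), 2023.

\bibitem[Rahman and Vir\'ag(2017)]{RV17}
Mustazee Rahman and B\'alint Vir\'ag.
\newblock Local algorithms for independent sets are half-optimal.
\newblock \emph{The Annals of Probability}, 45(3):1543--1577, 2017.

\bibitem[Spencer(1985)]{Spencer85}
Joel Spencer.
\newblock Six standard deviations suffice.
\newblock \emph{Transactions of the American Mathematical Society}, 289(2):679--706, 1985.

\bibitem[Talagrand(1995)]{Talagrand95}
Michel Talagrand.
\newblock Concentration of measure and isoperimetric inequalities in product spaces.
\newblock \emph{Publications Math\'ematiques de l'IH\'ES}, 81:73--205, 1995.

\end{thebibliography}

\appendix

\section{Geometry of Regular Tuples}
\label{app:regular}

\begin{proof}[Proof of \Cref{lem:regular}]
Each $v_t$ is a difference of two vectors in $[0,1]^m$, so $\|v_t\|_\infty\le 1$.

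Let $[d,d+\rho/q]$ be the interval in the definition of a $j$-regular tuple.
Let $U$ be the $q\times q$ all-ones matrix, and let $J := I-U/q$ be the orthogonal projection onto the vectors whose coordinates sum to zero.
The matrix of squared Euclidean distances between the vectors $\bone_{T_t}$ can be written as $\Delta = d(U-I)+E$, where $E$ is symmetric and all of its entries lie in $[0,\rho/q]$.
Since $\Delta_{tt'} = \|v_t\|_2^2+\|v_{t'}\|_2^2-2\ip{v_t}{v_{t'}}$ and $\sum_{t\in[q]} v_t = 0$, the Gram matrix of the centered vectors is
\begin{align*}
G = -\frac12J\Delta J = \frac d2J-\frac12JEJ.
\end{align*}
The operator norm of $E$ is at most its largest row sum, which is at most $\rho$.
Hence, the operator norm of $G$ is at most $d/2+\rho/2\le 6\rho$.

Finally, each column of $J$ has $\ell_1$-norm at most~$2$, so $|(JEJ)_{tt}|\le 4\rho/q$.
As $d\ge\rho$ and $q\ge 10$, we get
\begin{align*}
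\|v_t\|_2^2 = G_{tt} \ge \frac{\rho}{2}\left(1-\frac1q\right)-\frac{2\rho}{q} \ge \frac{\rho}{4},
\end{align*}
which means that $\|v_t\|_2\ge r/2$.
\end{proof}

\end{document}
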